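# The m-minimum construction is optimal: largest overlap-free and non-overlapping codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all but finitely many pairs $(q,k)$, we determine the exact maximum size of a $q$-ary $(1,k)$-overlap-free code of length $n\ge 2k$. It is attained by the $m$-minimum construction of Blackburn, Esfahani, Kreher and Stinson. We prove the same for $n=k+1$, the case of non-overlapping codes. We deduce second-order asymptotics valid at every length, the exact optimality of the Gilbert–Levenshtein code for infinitely many lengths, and the asymptotic threshold in Blackburn's conjecture.

## 1. Introduction

Let $F=\{0,\dots,q-1\}$ with $q\ge2$, and let $1\le k<n$. A code in $F^n$ is *$(1,k)$-overlap-free* if no prefix of length $1,\dots,k$ of a codeword is a suffix of a codeword, possibly the same one. Let $C_q(k,n)$ be the largest size of such a code. When $n=k+1$ the code is called *non-overlapping*. For $n\ge2k$ the middle letters are free, so $C_q(k,n)=q^{n-2k}C_q(k,2k)$. Put
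$$\mu_k=\frac{k^k}{(k+1)^{k+1}}=\frac1{e\,(k+\frac12+O(1/k))},\qquad\text{and note that }\mu_k<\frac1{ek}.$$

### Previous results

**The case $n\ge 2k$.** Blackburn, Esfahani, Kreher and Stinson [1] proved $C_q(k,n)\le q^n/(2k)$ and $C_2(k,n)\ge\frac{2}{9k}2^n$. They obtained $(1-o(1))2^n/(ek)$ along a subsequence of $k$, and exact values for $q=2$, $k\le6$. Cai, Wang and Feng settled $k=2$ (see [11]). The best upper bound is $\mu_kq^n$, which follows from Zakharov's inequality [13].

**The case $n=k+1$.** Levenshtein [8] proved the upper bound $\mu_kq^n$. For fixed $q$, Blackburn [3] recently improved it to $\bigl(\frac{q-1}{qe}+O(n^{-1/4})\bigr)q^n/n$. The Gilbert–Levenshtein codes [6, 7] attain this constant along a subsequence of lengths. Exact values for small parameters are in [12].

Chee [4] proved Blackburn's conjecture [2]: for $q\ge q_0(n)$, some code $I^{n-1}J$, with $F=I\sqcup J$, is maximum. He left the least such $q_0(n)$ open.

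**The range $k+1<n<2k$** was studied by Stanovnik [11].

### New results

Let $P_m$ consist of the first $m$ words of $F^k$ in lexicographic order. Let $S_m$ consist of the words of $F^k$ with no nonempty suffix that is a prefix of a word of $P_m$. Let $M(m,k,n)$ be the set of words of length $n$ with $k$-prefix in $P_m$ and $k$-suffix in $S_m$. This code is $(1,k)$-overlap-free. For $q=2$ and $n\ge2k$ it is the *$m$-minimum construction* of [1].

A *Parry string* is a word $d_1\cdots d_D$ over $F$ with $d_1,d_D\ne0$ such that $d_1\cdots d_D000\cdots$ is lexicographically at least each of its shifts. For $D\le k$, put $d_j=0$ for $j>D$ and define
$$m=q^k-\sum_jd_jq^{k-j},\qquad f_0=1,\qquad f_i=\sum_{j=1}^id_jf_{i-j}.$$

**Theorem 1.** *For all but finitely many pairs $(q,k)$, we have $C_q(k,n)=\max_m|M(m,k,n)|$ for $n=k+1$ and for every $n\ge2k$. Explicitly,*
$$C_q(k,n)=q^{n-2k}\max\,(mf_k)\quad(n\ge2k),\qquad C_q(k,k+1)=\max\,(qf_k-f_{k+1}).$$
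*The maxima are over Parry strings with $D\le k$ and $q^{D-1}\le Ak^3$, where $A$ is an absolute constant.*

Thus only $O(qk^3)$ linear recurrences have to be compared. As an illustration, for $q=2$ and $k=6$ the string $1101$ gives $mf_6=12\cdot18$, the optimum found by exhaustive search in [1].

**Theorem 2.** *As $k\to\infty$, uniformly in $q$ and $n$:*

*(a) for $n\ge2k$,*
$$C_q(k,n)=\frac{q^n}{e\,\bigl(k+\frac12+\frac1{q-1}+o(1)\bigr)};$$

*(b) for $n=k+1$,*
$$C_q(k,n)=\frac{q-1}{q}\cdot\frac{q^n}{e\,(n-\log_qn+O(1))};$$

*(c) for every $n>k$,*
$$C_q(k,n)=\bigl(1-q^{k-n}+o(1)\bigr)\frac{q^n}{ek}.$$

Parts (a) and (b) sharpen the upper bounds of [13] and [3], and match them at every length.

For $m=q^{k-a}$, the code $M(m,k,n)$ is the Zero Block code of [1] when $n\ge2k$, and the Gilbert–Levenshtein code when $n=k+1$.

**Theorem 3.** *(a) Fix $q$. A Zero Block code is maximum for infinitely many $k$. A Gilbert–Levenshtein code is a maximum non-overlapping code for infinitely many $n$.*

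*(b) The least threshold in Blackburn's conjecture is $q_0(n)=(\frac12+o(1))n^2$.*

Part (a) answers the question in [1] of whether the Zero Block and $m$-minimum constructions agree infinitely often. It also confirms a possibility raised in [3].

We do not make the finite exceptional set in Theorem 1 explicit. For $k+1<n<2k$ we prove only Theorem 2(c).

**Method and credit.** Section 2 reduces the problem to one about polynomials. It uses the nested partitions of [5, 11, 12] and the evaluation at a positive root used in [3, 4, 13]. Lemma 3.1 extends Blackburn's truncation argument [3]. The main new steps are a stability theorem (Proposition 3.2) and an exchange argument (Section 5). The latter shows that an optimal polynomial is a greedy $\beta$-expansion of $1$ in the sense of Rényi [10] and Parry [9].

Throughout, $\sigma=1/q$ and $h=1-\sigma\ge\frac12$.

## 2. Reduction to polynomials

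For a real polynomial $L=\sum_{j=1}^k\ell_jz^j$, define power series $R=\sum r_jz^j$, $U=\sum u_jz^j$ and $V=\sum v_jz^j$ by
$$(1-L)(1-R)=1-z,\qquad U=\frac1{1-L},\qquad V=\frac1{1-R}.$$
Then $u_j=1-r_1-\dots-r_j$ and $v_j=1-\ell_1-\dots-\ell_j$. Also
$$\ell_1+r_1=1,\qquad \ell_j+r_j=\sum_{a+b=j}\ell_ar_b\quad(j\ge2).\tag{1}$$
For $1\le p\le k$, let $L_p,R_p$ be the truncations to degree $p$. Then
$$(1-L_p)(1-R_p)=1-z+E_p,\qquad E_p=\sum_sE_{p,s}z^s=\sum_{a,b\le p<a+b}\ell_ar_bz^{a+b}.\tag{2}$$
With $L^+=L-L_p$ and $R^+=R-R_p$, this gives
$$E_p=R^+(1-L)+L^+(1-R)+L^+R^+.\tag{3}$$
Taking $p=k$ and dividing by $1-z$, we get
$$\Sigma_n(L):=\sum_{s\le n}E_{k,s}=\sum_{j=k+1}^nr_jv_{n-j}.\tag{4}$$
Our two objective functions are
$$\Phi_0=\Sigma_{k+1}=r_{k+1}=u_k-u_{k+1},\qquad \Phi_1=\Sigma_{2k}=E_k(1)=u_kv_k.$$
The symbol $\Phi$ denotes either one.

Call $L$ *feasible* if each $q^j\ell_j$ is a nonnegative integer, $0<\ell_1<1$, and $r_1,\dots,r_k\ge0$. By (1), if $L$ has nonnegative coefficients and degree at most $p$, then $r_1,\dots,r_p\ge0$ implies that all $r_j\ge0$. So truncations of feasible polynomials are feasible.

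If $L$ is feasible, so is $R_k$. This *symmetry* exchanges $(\ell_j,u_j)$ with $(r_j,v_j)$ for $j\le k$, and preserves $E_k$.

**Lemma 2.1.** $C_q(k,n)\le q^n\max\{\Sigma_n(L):L\text{ feasible}\}$.

*Proof* (following [5, 11, 12]). We may assume $n\le 2k$. Given a nonempty code, put $W_1=F$. For $j\le k$, let $\mathcal L_j$ be the set of words of $W_j$ that are prefixes of codewords, and let $\mathcal R_j=W_j\setminus\mathcal L_j$, where $W_j=\bigcup_{a+b=j}\mathcal L_a\mathcal R_b$ for $j\ge2$. Put $\mathcal L=\bigcup\mathcal L_j$ and $\mathcal R=\bigcup\mathcal R_j$.

By induction, the proper prefixes of words in $W_j$ lie in $\mathcal L^*$, and the proper suffixes lie in $\mathcal R^*$. No nonempty word lies in $\mathcal L^*\cap\mathcal R^*$. Indeed, the last $\mathcal L$-factor and the first $\mathcal R$-factor of such a word also lie in $\mathcal L^*\cap\mathcal R^*$, so a shortest one would lie in $\mathcal L\cap\mathcal R=\emptyset$.

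It follows that the union defining $W_j$ is disjoint, since the letters between two splitting points would form such a word. By (1), the numbers $\ell_j=q^{-j}|\mathcal L_j|$ define a feasible $L$, with $r_j=q^{-j}|\mathcal R_j|$ for $j\le k$.

Factor a codeword into letters. Repeatedly merge an $\mathcal L$-factor with an $\mathcal R$-factor immediately after it, whenever their total length is at most $k$. The first factor is always in $\mathcal L$, and the last is always in $\mathcal R$. At the end each adjacent $\mathcal L\mathcal R$ pair has length greater than $k$, so there is exactly one. Hence the code has at most $q^n[z^n]\,UE_kV=q^n\Sigma_n(L)$ words. ∎

**Lemma 2.2.** *For a Parry string with $D\le k$, the polynomial $L=\sum d_jq^{-j}z^j$ is feasible, and $|M(m,k,n)|=q^n\Sigma_n(L)$. Here $m=q^kv_k$ and $f_i=q^iu_i$.*

*Proof.* Put $c_j=q-1-d_j$ for all $j\ge1$. Every shift of $c_1c_2\cdots$ is lexicographically at least $c_1c_2\cdots$. Call a word of length $j$ *low* if it is at most $c_1\cdots c_j$, and *high* otherwise.

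There are $q^jv_j$ low words of length $j$. Prefixes of low words are low. Concatenations of low words are low, by the shift property. A word of length at least $k$ is low exactly when its $k$-prefix is in $P_m$.

A word is high exactly when it starts with a *block* $c_1\cdots c_{j-1}x$ with $x>c_j$. The blocks form a prefix code with $d_j$ words of length $j$. By the shift property, every nonempty suffix of a block is high. So the words with no nonempty low suffix are exactly the concatenations of blocks, and there are $q^ju_j$ of length $j$.

Therefore $q^j(u_{j-1}-u_j)=q^jr_j$ counts the words of length $j$ whose only nonempty low suffix is the word itself. In particular $r_j\ge0$.

Finally, $M(m,k,n)$ consists of the low words of length $n$ whose shortest nonempty low suffix has some length $j>k$. There are $q^n\sum_{j=k+1}^nv_{n-j}r_j$ of these. Apply (4). ∎

So our task is to show that $\Phi$ is maximised, among feasible polynomials, by a short Parry string.

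### Basic inequalities

Let $L$ be feasible. In (5)–(7), all indices are at most $k$. The sequences $u_j,v_j$ are positive and nonincreasing, and $u_1,v_1\le h$. Expanding $U=\sum L^i$ shows that $u_{a+b}\ge u_au_b$.

From $v_a=\sum_br_bv_{a-b}\ge(1-u_a)v_{a-1}$ and symmetry, for $a\ge1$,
$$\ell_a\le u_av_{a-1},\qquad r_a\le v_au_{a-1},\qquad v_a\ge\sigma v_{a-1},\qquad u_a\ge\sigma u_{a-1}.\tag{5}$$
Since $UV=1/(1-z)$,
$$v_0+\dots+v_j\le1/u_j.\tag{6}$$
Logarithmic differentiation gives $zL'U+zR'V=z/(1-z)$. Hence
$$\sum_{a\le j}a\ell_au_{j-a}\le1,\qquad \ell_j,r_j\le1/j.\tag{7}$$
In $sE_{p,s}=\sum(a+b)\ell_ar_b$, both indices are at least $s-p$. Bound $a\ell_ar_b$ by $v_{s-p}\,a\ell_au_{b-1}$, and $b\ell_ar_b$ by $\ell_a$. Then (7) gives
$$E_{p,s}\le 2v_{s-p-1}/s\qquad(p<s\le k+1).\tag{8}$$

The *root* of $L$ is the positive solution $\rho$ of $L(\rho)=1$. Put $\phi(\rho)=(\rho-1)\rho^{-k-1}$. This function is unimodal, with maximum $\mu_k$ at $1+1/k$. By (2), $E_k(\rho)=\rho-1$. So $\rho\ge1$ and
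$$\phi(\rho)-\Phi_1=\sum_{t\ge1}E_{k,k+1+t}(\rho^t-1)\ge0.\tag{9}$$
Thus $\Phi_0\le\Phi_1\le\mu_k$. The same argument for $L_p$ gives
$$u_pv_p=E_p(1)<1/(ep).\tag{10}$$
As $k\to\infty$ we have $k\phi(1+\lambda/k)\to\lambda e^{-\lambda}$. So by (9), $ek\Phi_1\to1$ implies $k(\rho-1)\to1$.

## 3. Stability

From now on, except in Section 5.4, we work along an arbitrary sequence of instances with $k\to\infty$. The alphabet size may vary in any way. A statement proved along every such sequence holds uniformly in $q$. We write $X\gg Y$ for $Y=O(X)$.

Call an integer sequence $B$ a *window* if $k^{4/5}\le B=o(k)$. For $p\ge k/2$, the term $L^+R^+$ in (3) vanishes up to degree $k+1$. Taking $p=k-B$ and dividing (3) by $1-z$, we get
$$T:=\sum_{0\le i<B}(r_{k-i}v_i+\ell_{k-i}u_i)=\sum_{s\le k}E_{p,s}\le u_pv_p\le\frac{1+o(1)}{ek}.\tag{11}$$
The coefficients of $(1-R)U$ up to degree $k$ lie in $[-1,1]$. So multiplying (3) by $U$ gives, for any $p\ge k/2$,
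$$\Bigl|r_j-\sum_{s\le j}E_{p,s}u_{j-s}\Bigr|\le\sum_{a>p}\ell_a\qquad(p<j\le k+1).\tag{12}$$

**Lemma 3.1.** *For fixed $t\ge1$ and feasible $L$, we have $\Sigma_{k+t}(L)\le(1-\sigma^t+o(1))/(ek)$.*

The case $t=1$ is Blackburn's bound [3].

*Proof.* Take a window $B$, and consider the terms $\ell_ar_b$ of $\Sigma_{k+t}$. By (7) and (10), those with $a,b>B$ total at most $t\min(u_B,v_B)/B\le tB^{-3/2}=o(1/k)$.

If $a\le B$, then $b=k-i$ with $0\le i<B$ and $i<a\le i+t$. For each $i$, these terms total at most $r_{k-i}(v_i-v_{i+t})\le(1-\sigma^t)r_{k-i}v_i$, by (5). The terms with $b\le B$ are symmetric. Apply (11). ∎

Call a feasible $L$ *oriented* if $\ell_1\ge r_1$ and $v_2\le\frac34h$. One of $L$ and $R_k$ is oriented. For $q\ge3$, the first condition gives $v_2\le\frac12\le\frac34h$. For $q=2$, we have $\ell_1=r_1$ and $u_2+v_2=\frac34$.

If $L$ is oriented, so is $L_{k-1}$, and
$$\Phi_0(L_{k-1})-\Phi_0(L)=\ell_k(\ell_1-r_1)\ge0.$$

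Call a sequence of polynomials $L$ with nonnegative real coefficients *regular* if
$$\sum_{a\ge1}a\,|\ell_a-h\sigma^{a-1}|\to0\qquad\text{and}\qquad k(\rho-1)\to1.$$
Call it *strongly regular* if this also holds with the weight $a^2$ in place of $a$.

The first condition gives $L'(x)=1/h+o(1)$ for $1\le x\le1+O(1/k)$. Given the first condition, the second is therefore equivalent to $k(1-L(1))=1/h+o(1)$. So both kinds of regularity are preserved by convex combinations, and estimates for regular sequences hold uniformly on segments between them.

We will use Scheffé's observation. Suppose that $x_a,y_a\ge0$, that $(y_a)$ is dominated by a fixed summable sequence, that $x_a-y_a\to0$ for each $a$, and that $\sum x_a\le\sum y_a+o(1)$. Then $\sum|x_a-y_a|\to0$.

**Proposition 3.2.** *If $L$ is feasible and oriented, $\ell_k=0$, and $ek\Phi_0(L)\ge h-o(1)$, then $L$ is regular.*

*Proof.* For any window $B$, the proof of Lemma 3.1 and (5) give
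$$\begin{aligned}\Phi_0&\le\sum_{i<B}(r_{k-i}\ell_{i+1}+\ell_{k-i}r_{i+1})+o(1/k)\\&\le hT-\sum_{i<B}(h-u_{i+1})r_{k-i}v_i-\sum_{i<B}(h-v_{i+1})\ell_{k-i}u_i+o(1/k).\end{aligned}$$
All the subtracted terms are nonnegative. Also $h-v_{i+1}\ge h/4$ for $i\ge1$, and $\ell_k=0$. By (11),
$$ekT\to1,\qquad \sum_{i<B}(h-u_{i+1})r_{k-i}v_i=o(1/k),\qquad\sum_{i<B}\ell_{k-i}u_i=o(1/k).\tag{13}$$

*Step 1: $u_j=h+o(1)$ for each fixed $j\ge1$.*

Take the least $j$ for which this fails, and pass to a subsequence on which $u_j\le h-\varepsilon$ for some $\varepsilon>0$. By (13),
$$T=\sum_{i\le j-2}r_{k-i}v_i+o(1/k).$$
Lemma 3.1, with $k-i-1$ in place of $k$, gives $r_{k-i}\le E_{k-i-1,k-i}\le(h+o(1))/(ek)$. Hence $\sum_{i\le j-2}v_i\ge1/h-o(1)$, and in particular $j\ge2$.

By (6) and the minimality of $j$, we have $\sum_{i\le j-1}v_i\le1/h+o(1)$. So $v_{j-1}\to0$. Then (5) gives $u_{j-1}-u_j=r_j\to0$, a contradiction.

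*Step 2: $u_j=h+o(1)$ whenever $1\le j=o(k)$.*

For $i\le j$ we have $v_i\ge\max(\sigma^i,v_j)$. So if $j\to\infty$ and $j\le k$, then (6) gives
$$(j-\sqrt j)\,v_j\le1/u_j-1/h+o(1).\tag{14}$$

Suppose the claim fails. Then for some $0<\varepsilon\le1/100$, along a subsequence, the least $N$ with $u_N<h-\varepsilon$ is $o(k)$. By Step 1, $N\to\infty$. By (14) with $j=N-1$, eventually $Nv_N\le5\varepsilon$.

Put $p=k-2N$. For $i<2N$ we have $u_i\ge u_{N-1}^3\gg1$. So (13), with a window $B\ge2N$, gives $\sum_{a>p}\ell_a=o(1/k)$.

Apply (12) with $j=k+1$. The factor $u_{k+1-s}$ is less than $h-\varepsilon$ for $s\le k+1-N$. It is at most $h$ for $s\le k$, and equals $1$ for $s=k+1$. For $k+1-N<s\le k+1$, (8) gives $E_{p,s}\le2v_N/p$. Therefore
$$\Phi_0\le(h-\varepsilon)E_p(1)+(\varepsilon N+1)\frac{2v_N}{p}+o(1/k).$$
Thus $ek\Phi_0\le h-\varepsilon+10e\varepsilon^2+o(1)$. This contradicts the hypothesis, since $10e\varepsilon<1$.

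*Step 3: $ek\Phi_1\to1$, and hence $k(\rho-1)\to1$.*

By Step 2, there is a fixed $\delta>0$ with $u_{\lceil\delta k\rceil}\ge1/4$ eventually. Supermultiplicativity then gives $u_k\gg1$.

Let $B$ be any window and put $p=k-B$. Step 2 and (13) give $v_p-v_k=\sum_{a>p}\ell_a=o(1/k)$. Also $u_p-u_k\le B/p=o(1)$ by (7), and $v_p=O(1/k)$ by (10). Hence $u_kv_k\ge u_pv_p-o(1/k)\ge T-o(1/k)$, as required.

*Step 4: $\sum_aa\ell_a\le1/h+o(1)$.*

Let $B$ be any window and put $p=k-B$. Step 2 and (14) give $Bv_{\lfloor B/2\rfloor}\to0$. By (8), the terms $E_{p,s}$ with $k-B/2<s\le k$ therefore total $o(1/k)$. Now (11)–(13) and Step 2 give $r_j\ge(h-o(1))/(ek)$, uniformly for $k-B/2\le j\le k$. So eventually
$$u_{k-B}-u_k\ge B/(20k).$$

Fix $0<\delta<\frac12$ and put $J=\lfloor\delta k\rfloor$. Then $\Delta:=u_{k-J}-u_k\gg1$. Otherwise $\Delta\to0$ along a subsequence, and the window $B=\lceil\max(k^{4/5},k\sqrt\Delta)\rceil$ contradicts the last display.

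Keep in (9) only the terms $\ell_ar_b$ with $a>2J$ and $b>k-J$. By Step 3,
$$(\rho^J-1)(v_{2J}-v_k)\,\Delta\le\mu_k-\Phi_1=o(1/k).$$
So $v_{2J}-v_k=o(1/k)$ for each fixed $\delta$. Letting $\delta\to0$ slowly, we find $j=o(k)$ with $v_j-v_k=o(1/k)$. By (6) and Step 2,
$$\sum_aa\ell_a=\sum_{t<k}(v_t-v_k)\le\sum_{t\le j}v_t+k(v_j-v_k)\le1/h+o(1).$$

Finally, Step 1 says that $U-(1-\sigma z)/(1-z)\to0$ coefficientwise. Hence $\ell_a-h\sigma^{a-1}\to0$ for each $a$. Since $\sum_aah\sigma^{a-1}=1/h$, Scheffé's observation completes the proof. ∎

## 4. Estimates for regular polynomials

Let $L$ be regular. Put
$$G(z)=\frac{1-L(\rho z)}{1-z}=\sum_tG_tz^t,\qquad \Gamma=\frac1G=\sum_t\Gamma_tz^t,\qquad\eta=G-\frac1{1-\sigma z}.$$
Thus $G_t=\sum_{a>t}\ell_a\rho^a$.

Since $\rho^k=O(1)$, regularity gives $\sum_aa|\ell_a\rho^a-h\sigma^{a-1}|\to0$. So $\eta\to0$ in the submultiplicative norm $\|f\|=\sum_t|f_t|+\sup_tt|f_t|$. The expansion
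$$\Gamma=(1-\sigma z)\sum_{i\ge0}\bigl(-(1-\sigma z)\eta\bigr)^i\tag{15}$$
shows that $\|\Gamma^\nu-(1-\sigma z)^\nu\|\to0$ for $\nu=1,2,3$. In particular, uniformly in $j$,
$$\sum_{t\le j}[z^t]\Gamma^\nu=h^\nu+o(1)\quad(j\ge\nu),\qquad [z^j]\Gamma^\nu=o(1/k)\quad(j\ge k/2).\tag{16}$$
If $L$ is strongly regular, the same argument works in the norm $\sum(1+t)|f_t|$. In that case
$$\sum_{t\le j}[z^t]\Gamma^\nu=G(1)^{-\nu}+o(1/k)\quad(j\ge k/2),\qquad\frac{G(1/\rho)}{G(1)}=1-\frac{\sigma/h+o(1)}{k}.\tag{17}$$
The last formula uses $G(1)=1/h+o(1)$ and $k\sum_tG_t(1-\rho^{-t})=\sum_tt\sigma^t+o(1)$.

We have $U(\rho z)=\Gamma/(1-z)$ and $1-\rho z=(1-z)-(\rho-1)z$. Hence
$$\rho^ju_j=\sum_{t\le j}\Gamma_t,\qquad \rho^jr_j=(\rho-1)\sum_{t<j}\Gamma_t-\Gamma_j.\tag{18}$$
So $\rho^ju_j=h+o(1)$ for $j\ge1$, and $\rho^jr_j=(h+o(1))/k$ for $j\ge k/2$.

In the same way, repeated summation of (16) gives the following, uniformly for $0\le i\le k+1$, with $x=i/k$:
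$$\begin{aligned}
[z^i]U^2&=kh^2xe^{-x}+o(k), & [z^i](1-z)U^2&=h^2(1-x)e^{-x}+o(1)\quad(i\ge2),\\
[z^i]U^3&=O(k^2), & [z^i](1-z)U^3&=kh^3(x-x^2/2)e^{-x}+o(k).
\end{aligned}\tag{19}$$

Since $v_k=(1-1/\rho)G(1/\rho)$, (18) gives the exact formulas $\Phi_0=\phi(\rho)\Psi_0$ and $\Phi_1=\phi(\rho)\Psi_1$, where
$$\Psi_0=\sum_{t\le k}\Gamma_t-\frac{\Gamma_{k+1}}{\rho-1},\qquad\Psi_1=G(1/\rho)\sum_{t\le k}\Gamma_t.$$
By (16) and (17),
$$\Psi_0=h+o(1),\qquad\text{and}\qquad\Psi_1=1-\frac{\sigma/h+o(1)}k\ \text{ if $L$ is strongly regular}.\tag{20}$$

**Lemma 4.1 (deletion).** *Let $L$ be regular, with $\ell_k=0$ if $\Phi=\Phi_0$, and let $p\ge k/4$. For large $k$, either $L_p=L$ or $\Phi(L_p)>\Phi(L)$.*

*Proof.* Since $k\sum_{a>p}\ell_a\to0$, the segment from $L$ to $L_p$ is regular. Let $j>p$, with $j<k$ if $\Phi=\Phi_0$, and put $x=1-j/k\le3/4$. On the segment, (19) gives
$$\frac{\partial\Phi_0}{\partial\ell_j}=-[z^{k+1-j}](1-z)U^2=-h^2(1-x)e^{-x}+o(1),$$
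$$\frac{\partial\Phi_1}{\partial\ell_j}=v_k[z^{k-j}]U^2-u_k=h(xe^{-x}-e^{-1})+o(1).$$
Both are negative for large $k$. ∎

**Lemma 4.2 (exchange).** *Let $L,\tilde L$ be regular, and strongly regular if $\Phi=\Phi_1$. Suppose that they have degree at most $k/2$ and the same root $\rho$. Suppose also that $G_t=\tilde G_t$ for $t<i$, where $q^i\to\infty$. Then*
$$\Phi(\tilde L)-\Phi(L)=\frac1{ek}\sum_{t\ge i}(1+o(1))\,\kappa_t\,(G_t-\tilde G_t),$$
*with $o(1)$ uniform in $t$. Here $\kappa_t=h^2$ for $\Phi_0$, and $\kappa_t=h(1-\rho^{-t})$ for $\Phi_1$.*

*Proof.* Along the segment from $L$ to $\tilde L$, the root is constant and $G$ varies linearly. Also $\phi(\rho)\sim1/(ek)$ and $\partial\Gamma/\partial G_t=-z^t\Gamma^2$. For $i\le t<k/2$, (16) and (17) give
$$\frac{\partial\Psi_0}{\partial G_t}=-\sum_{j\le k-t}[z^j]\Gamma^2+\frac{[z^{k+1-t}]\Gamma^2}{\rho-1}=-h^2+o(1),$$
$$\frac{\partial\Psi_1}{\partial G_t}=\rho^{-t}\sum_{j\le k}\Gamma_j-G(1/\rho)\sum_{j\le k-t}[z^j]\Gamma^2=-\frac1{G(1)}\Bigl(1-\rho^{-t}-\frac{\sigma/h+o(1)}k\Bigr).$$
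Now $1-\rho^{-t}\gg t/k$. Also $\sigma/(ht)\le1/((q-1)i)\to0$, because $q^i\to\infty$. So both derivatives equal $-(1+o(1))\kappa_t$. Integrate along the segment. ∎

### Greedy expansions

Take any $\rho$ with $k(\rho-1)\to1$, and put $\beta=q/\rho$. For large $k$ we have $3/2\le\beta<q$. The greedy expansion of $1$ in base $\beta$ is defined by
$$g_0=1,\qquad d_t=\lfloor\beta^tg_{t-1}\rfloor,\qquad g_t=g_{t-1}-d_t\beta^{-t}.$$
Thus $d_t\in F$, $d_1\ge1$, and $0\le g_t<\beta^{-t}$ for $t\ge1$.

Every truncation of $d_1d_2\cdots$, with trailing zeros removed, is a Parry string. Otherwise there are $i,t\ge1$ with $d_{i+s}=d_s$ for $s<t$ and $d_{i+t}>d_t$. This gives $\beta^ig_i\ge1-g_t+\beta^{-t}>1$, which is impossible.

Put $\omega=(\rho-1)/(1-\sigma\rho)$, which has order $1/k$, and
$$\bar g_t=1-(q-1)\sum_{j=1}^t\beta^{-j}=(1+\omega)\beta^{-t}-\omega.$$
Since the digits are at most $q-1$,
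$$g_t\ge\bar g_t,\quad\text{with equality whenever }\bar g_t\ge0.\tag{21}$$

Let $K=\lfloor k/2\rfloor$ and define
$$L^{\rho}=\sum_{j<K}d_jq^{-j}z^j+g_{K-1}\rho^{-K}z^K.$$
This polynomial has root $\rho$, and its series $G$ is $\sum_{t<K}g_tz^t$. By (21), its series $\eta$ satisfies
$$|\eta_t|\le\beta^{-t}\quad\text{and}\quad\eta_t=O(1/k),\quad\text{uniformly in }t.\tag{22}$$
So $L^\rho$ is strongly regular, by dominated convergence. Its truncation to degree $K-1$ is feasible by Lemma 2.2. Lemma 4.1 now gives
$$\max_{L\text{ feasible}}\Phi(L)\ge\Phi(L^\rho).\tag{23}$$

By (22), $\eta\to0$ also in the norm $\sum|f_t|(5/4)^t$. So (15) gives $\Gamma_t=O((4/5)^t)$. Hence for $L^\rho$,
$$\Psi_0=\frac1{G(1)}+O(k^{-10}),\qquad\Psi_1=\frac{G(1/\rho)}{G(1)}+O(k^{-10}).\tag{24}$$

## 5. Proof of Theorem 1

Let $L$ maximise $\Phi$ among feasible polynomials. We choose $L$ oriented, and with $\ell_k=0$ if $\Phi=\Phi_0$. Let $\rho$ be its root.

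### 5.1 The maximiser is regular

Applying (20) and (23) to $L^{1+1/k}$ gives
$$\max\Phi_0\ge\frac{h-o(1)}{ek},\qquad\max\Phi_1\ge\mu_k\Bigl(1-\frac{\sigma/h+o(1)}k\Bigr).\tag{25}$$
If $\Phi=\Phi_0$, then $L$ is regular by Proposition 3.2.

Suppose $\Phi=\Phi_1$. Then $ek\Phi_1\to1$, so $k(\rho-1)\to1$. Put $\tau_t=\Phi_1-\Sigma_{k+t}\ge0$. By (9), (25) and $\rho^t-1\ge t(\rho-1)$,
$$\sum_{t\ge1}\tau_t=\sum_{t\ge1}tE_{k,k+1+t}\le\frac{\sigma/h+o(1)}{ek}.\tag{26}$$
Lemma 3.1 gives $ek\tau_t\ge\sigma^t-o(1)$ for each fixed $t$. As $\sum_{t\ge1}\sigma^t=\sigma/h$, we must have $ek\tau_1\le\sigma+o(1)$. That is, $ek\Phi_0(L)\ge h-o(1)$.

By Proposition 3.2, $L_{k-1}$ is regular, so $u_{k-1}\gg1$. From
$$\Phi_1\le u_{k-1}(v_{k-1}-\ell_k)\le\frac1{e(k-1)}-u_{k-1}\ell_k$$
we get $\ell_k=o(1/k)$. So $L$ is regular.

In both cases, Lemma 4.1 and maximality now give $\deg L\le\lceil k/4\rceil$.

When $\Phi=\Phi_1$, the polynomial $L$ is also strongly regular. Indeed, the degree bound and (18) give
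$$E_{k,k+1+t}=\sum_{a>t}\ell_ar_{k+1+t-a}\ge\frac{h-o(1)}{ek}\sum_{a>t}\ell_a.$$
With (26), this yields
$$\sum_a\binom a2\ell_a\le\frac{\sigma}{h^2}+o(1)=\sum_a\binom a2h\sigma^{a-1}+o(1),$$
and Scheffé's observation applies.

### 5.2 The maximiser is greedy

Let $d_t,g_t$ come from the greedy expansion in base $\beta=q/\rho$. We claim that, for large $k$, $q^t\ell_t=d_t$ for all $t$.

Suppose this fails along a subsequence, and let $i$ be the first index of disagreement. Then $i\le\deg L$, since agreement up to $\deg L$ would leave remainder zero. Put $\xi_t=\beta^t(G_t-g_t)$. Then
$$\xi_t=0\ \ (t<i),\qquad \xi_t>-1,\qquad\xi_t=\beta\xi_{t-1}+d_t-q^t\ell_t.$$
So $\xi_i$ is a positive integer. Both $L$ and $L^\rho$ are regular, so $\beta^{-i}\le G_i-g_i\to0$. Hence $q^i\to\infty$.

Apply Lemma 4.2 with $\tilde L=L^\rho$. We have $\kappa_{i+s}\le(1+s/i)\kappa_i$ and $\sum_{s\ge1}(s/i)\beta^{-s}=O(1/(iq))=o(1)$. Writing $\xi^-=\max(-\xi,0)$, we obtain
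$$\Phi(L^\rho)-\Phi(L)\ge\frac{\kappa_i\beta^{-i}}{ek}\Bigl((1-o(1))\xi_i-\sum_{s\ge1}\beta^{-s}\xi_{i+s}^--o(1)\Bigr).$$
The sum is at most $1/(\beta-1)=1/(q-1)+o(1)$. So the right side is positive if $q\ge3$ or $\xi_i\ge2$.

Suppose $q=2$ and $\xi_i=1$. Then $\xi_{i+1}\in\beta+\mathbb Z$ and $\xi_{i+1}>-1$, so $\xi_{i+1}\ge\beta-2=-o(1)$. The sum is now at most $\frac12+o(1)$, and the right side is again positive.

This contradicts (23) and proves the claim. So $L=L^\rho$, and $L$ comes from a Parry string.

### 5.3 The string is short

Let $D=\deg L$ and $j=D-1$. We show that $q^j=O(k^3)$, and that $q^j=O(k^2)$ if $\Phi=\Phi_0$. We may assume $q^j\ge k^2/4$.

For $0\le y\le1$, put
$$L^{(y)}=L_j+yq^{-j}z^j,\qquad H(y)=\Phi(L^{(y)}).$$
These polynomials differ from $L$ by at most $q^{-j}$ in two coefficients. So they are regular, and strongly regular if $\Phi=\Phi_1$.

The truncation $L^{(0)}$ is feasible. We check that $L^{(1)}$ is too. Regularity gives $L^{(1)}(1)<1$. Passing from $L$ to $L^{(1)}$ preserves $r_1,\dots,r_{j-1}$ and lowers the integer $q^jr_j$ by one. So it suffices to show $r_j>0$.

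This is clear for $j=1$. For $j\ge2$, (22) gives $\sum|\eta_t|=O(k^{-1}\log k)$. By (15) and (22),
$$|\Gamma_j|\le4\beta^{-j}+O(k^{-2}\log^2k)=o(1/k).$$
So $r_j>0$ by (18). Consequently $H(0),H(1)\le\Phi(L)$.

Put $s=\beta^jg_j\in(0,1)$. Then $L^{(s)}$ has root $\rho$. Its series $G$ is that of $L$ with the last term, $s\beta^{-j}z^j$, removed. Lemma 4.2 gives
$$(1+o(1))\frac{\kappa_j\,s\beta^{-j}}{ek}=H(s)-\Phi(L)\le H(s)-(1-s)H(0)-sH(1)\le\frac s2\max|H''|.\tag{27}$$
For $\Phi_0$ and $\Phi_1$ respectively, evaluating the series at $L^{(y)}$,
$$H''=-2q^{-2j}[z^{k+1-2j}](1-z)U^3,\qquad H''=2q^{-2j}\bigl(v_k[z^{k-2j}]U^3-[z^{k-j}]U^2\bigr).$$
By (19), both are $O(kq^{-2j})$. So (27) gives $q^j=O(k^2/\kappa_j)$. Since $\kappa_j\gg1$ for $\Phi_0$ and $\kappa_j\gg1/k$ for $\Phi_1$, the bounds follow.

With Lemmas 2.1 and 2.2, this proves Theorem 1 for all $q$ once $k$ exceeds an absolute constant.

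### 5.4 Fixed $k$ and large $q$

It remains to show that, for fixed $k$ and large $q$, a maximiser with $\ell_1\ge r_1$ is linear. For $\Phi_0$ this is due to Chee [4], and we use his analysis of the equality case. We may assume $k\ge2$. Put $\theta=k/(k+1)$.

A linear polynomial has $\Phi=\ell_1^k(1-\ell_1)$, so $\max\Phi\to\mu_k$ as $q\to\infty$. Any limit point of the maximisers therefore has $\Phi_1=\mu_k$, $\ell_1\ge r_1>0$, and all $\ell_j,r_j\ge0$. By (9), its root is $1/\theta$, and $\ell_ar_b=0$ whenever $a,b\le k$ and $a+b>k+1$.

By (1) and induction, $\ell_k+r_k>0$. If $\ell_k>0$, then $R_k$ is linear, and symmetry gives $r_1=\theta>\frac12$, which is impossible. So $r_k>0$, and the limit point is $\theta z$.

At $\theta z$, for $2\le j\le k$,
$$\frac{\partial\Phi_0}{\partial\ell_j}=\theta^{k-j}\,\frac{1-j}{k+1}<0,\qquad\frac{\partial\Phi_1}{\partial\ell_j}=\theta^{k-j}\Bigl(1-\frac j{k+1}-\theta^j\Bigr)<0.$$
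So for large $q$, truncating a nonlinear maximiser to degree one would improve it. This completes the proof of Theorem 1. ∎

## 6. Proofs of Theorems 2 and 3

Throughout, $L=L^\rho$ is the maximiser from Section 5.

**Proof of Theorem 2(a).** The maximiser of $\Phi_1$ is strongly regular. By (20) and $\phi\le\mu_k$, the lower bound for $\Phi_1$ in (25) is also an upper bound. Now use $\sigma/h=1/(q-1)$ and the expansion of $\mu_k$. ∎

**Proof of Theorem 2(b).** Consider $L^\rho$ for any $\rho$ with $k(\rho-1)\to1$. The last index $a$ with $\bar g_a\ge0$ is
$$a=\lfloor\log_\beta(1+1/\omega)\rfloor=\log_qk+O(1),$$
and $\sum_{t>a}\beta^{-t}=O(1/k)$. By (21),
$$G(1)=\frac1{1-\sigma\rho}-a\omega+O(1/k)=h^{-1}\rho^{-\log_qk}\,(1+O(1/k)).$$
Put $x=k-\log_qk$. Then (24) gives
$$\Phi_0(L^\rho)=h(\rho-1)\rho^{-x-1}(1+O(1/k)).$$
The function $(\rho-1)\rho^{-x-1}$ has maximum $1/(e(x+O(1)))$, attained at $\rho=1+1/x$. Applying the formula to the maximiser gives the upper bound. Applying (23) at $\rho=1+1/x$ gives the lower bound. ∎

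**Proof of Theorem 2(c).** First fix $t=n-k$. The upper bound follows from Lemmas 2.1 and 3.1. For the lower bound, apply Lemma 2.2 to the maximiser of $\Phi_0$. By (4), (18) and $v_i\ge\sigma^i$,
$$\Sigma_{k+t}(L)\ge\frac{h-o(1)}{ek}\sum_{i<t}\sigma^i=\frac{1-\sigma^t-o(1)}{ek}.$$
For every feasible polynomial, $\Sigma_n$ is nondecreasing in $n$ and less than $1/(ek)$. Since $\sigma^t\le2^{-t}$, the estimate is uniform in $n$. ∎

**Proof of Theorem 3(a).** Fix $q$ and let $a\to\infty$. Let $L^*$ be the polynomial of the Parry string consisting of $a$ copies of $q-1$. It corresponds to $m=q^{k-a}$. Its root $\rho_*$ satisfies $\rho_*-1\sim hq^{-a}$. Put
$$k=\Bigl\lfloor\frac1{\rho_*-1}-b\Bigr\rfloor,\qquad (b,w)=\begin{cases}(a^2,\ 1)&\text{for }\Phi_0,\\ (a^{1/3},\ a/k)&\text{for }\Phi_1.\end{cases}$$
Then $L^*=L^{\rho_*}$, and $x:=\rho-\rho_*=o(1/k)$. It suffices to show that $x=0$ for large $a$. Stars mark quantities belonging to $L^*$.

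We have $\bar g_t=\bar g_t^*+O(|x|)$ uniformly in $t$. Also $\bar g^*_{a-1}\gg1/k$ and $\bar g_a^*=0$. By (21), $g_t=g_t^*+O(|x|)$ for $t<a$, while $g_t^*=0$ for $t\ge a$. Hence
$$G(1)\ge G^*(1)+g_a-O(a|x|).$$

Next put $\psi=G^*(1/\rho_*)/G^*(1)=1-O(1/k)$, and consider
$$G(1/\rho)-\psi G(1)=\sum_t(\rho^{-t}-\psi)g_t.$$
The terms with $t<a$ sum to zero for $L^*$. For $L$ they therefore sum to $O(|x|+a^2|x|/k)=O(|x|)$. The terms with $t\ge a$ sum to at most $-ag_a/(2k)$.

By (24), in both cases there is a constant $c>0$ with
$$\log(\Psi/\Psi^*)\le o(b|x|)-cwg_a+O(k^{-10}).$$
Moreover $(\log\phi)'(\rho_*)=b+O(1)$, and $(\log\phi)''\sim-k^2$ between $\rho_*$ and $\rho$. By maximality,
$$0\le\log\frac{\Phi(L)}{\Phi(L^*)}\le(1+o(1))bx-\tfrac13k^2x^2-cwg_a+O(k^{-10}).\tag{28}$$

If $x<0$, then $g_a=\bar g_a>0$. So $g_a\ge q^{-D}\gg k^{-3}$ by Section 5.3, and the right side of (28) is negative.

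If $x>0$, then $\bar g_a<0$. So $d_a\le q-2$, and $g_a\ge\beta^{-a}+\bar g_a\gg1/k$. The first two terms on the right of (28) total at most $O(b^2/k^2)=o(w/k)$, so the right side is again negative.

Hence $x=0$. ∎

**Proof of Theorem 3(b).** Let $n=k+1$ and $\Phi=\Phi_0$. Linear feasible polynomials give exactly the sizes of the codes $I^{n-1}J$ with $I,J$ nonempty.

Suppose $q\ge k^2/4$ and the maximiser has degree $D\ge2$. Since $q^{D-1}=O(k^2)$, we have $D=2$ for large $k$. In (27) we then have $j=1$ and $\kappa_1\to1$. By (19), $|H''|\sim k/(eq^2)$. So (27) gives $q\le(\frac12+o(1))k^2$. This proves the upper bound on $q_0(n)$.

For the lower bound, fix $0<\gamma<\frac12$ and take $q=n\lfloor\gamma n\rfloor+\lfloor n/2\rfloor\sim\gamma k^2$. The fractional part of $\beta_0=qk/(k+1)$ tends to $\frac12$. For $|\beta-\beta_0|\le1$, Taylor's formula gives
$$\phi(q/\beta)=\mu_k\Bigl(1-\frac{k^2}{q^2}\bigl(\tfrac12(\beta-\beta_0)^2+o(1)\bigr)\Bigr).$$
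The code $I^{n-1}J$ has density $\phi(q/|I|)$. By unimodality, the best such code has density
$$\mu_k\Bigl(1-\frac{k^2}{q^2}\bigl(\tfrac18+o(1)\bigr)\Bigr).$$

Now take $\beta=\lfloor\beta_0\rfloor+\frac12-\gamma$. The polynomial $L^{q/\beta}$ has $G(1)=1+(\frac12-\gamma)/\beta+O(q^{-2})$. By (23) and (24),
$$\max\Phi_0\ge\mu_k\Bigl(1-\frac{k^2}{q^2}\bigl(\tfrac12\gamma^2+\gamma(\tfrac12-\gamma)+o(1)\bigr)\Bigr).$$
Since $\frac12\gamma(1-\gamma)<\frac18$, no code $I^{n-1}J$ is maximum for this $q$ when $n$ is large. Hence $q_0(n)\ge(\gamma-o(1))n^2$ for every $\gamma<\frac12$. ∎
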